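# Differential privacy and gentleness for arbitrary quantum measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aaronson and Rothblum showed that an ε-differentially private *product* measurement on n registers is O(ε√n)-gentle on product states. They asked whether the restriction to product measurements can be removed. We settle this question.

If privacy holds on all states, the answer is yes: every ε-private measurement is ε√n-gentle on product states, for every outcome and in every dimension. Moreover, k adaptively chosen such measurements cause root-mean-square damage O(ε√(nk)). Both bounds are tight up to constants.

If privacy holds only on product states, as in the question's original wording, the answer is no. We give an O(1/n)-private measurement whose statistics on product states cannot even be approximated without constant damage.

The positive results come from an operator version of the martingale argument by which Ghazi et al. derive perfect generalization from privacy.

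## 1. Introduction

### 1.1 Definitions

We follow [AR19]. There are $n$ finite-dimensional registers. A *measurement* is a finite POVM $E=(E_y)$. Two states are *neighbors* if one is obtained from the other by a channel on a single register.

A measurement is *ε-DP on a set of states* if
$$\operatorname{tr}(E_y\rho)\le e^{\varepsilon}\operatorname{tr}(E_y\sigma)$$
for all $y$ and all neighbors $\rho,\sigma$ in the set. Without qualification, **ε-DP means ε-DP on all states**. The measurement is *ε-trivial* on the set if the inequality holds for all pairs in the set.

An *instrument* is a family of completely positive maps $(\mathcal I_y)$ whose sum preserves trace. On input $\rho$, it gives outcome $y$ with probability $p_y=\operatorname{tr}\mathcal I_y(\rho)$ and leaves the state $\rho_y=\mathcal I_y(\rho)/p_y$. It *implements* $E$ if $p_y=\operatorname{tr}(E_y\rho)$ for all $\rho$. The *Lüders implementation* is $\mathcal I_y(\rho)=\sqrt{E_y}\rho\sqrt{E_y}$.

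Write $\|\cdot\|_{\rm tr}=\frac12\|\cdot\|_1$. The *damage* is $\|\rho_y-\rho\|_{\rm tr}$, and the *average damage* is its expectation over $y$. An instrument is *α-gentle on product states* if the damage is at most $\alpha$ for every product state and every possible outcome.

### 1.2 The problem and previous results

Aaronson and Rothblum [AR19, Theorem 5] proved that, for small $\alpha$, α-gentleness on product states implies $O(\alpha)$-DP on product states. They proved a converse, with gentleness $O(\varepsilon\sqrt n)$, for *product measurements*. These measure the registers separately and run a classical algorithm on the results. They also showed that the factor $\sqrt n$ is necessary.

They call the removal of the product restriction one of their central open problems. Their Open Problem 1 reads:

> Can we generalize our main result, to show that ε-DP on product states implies O(ε√n)-gentleness on product states for any quantum measurement, rather than only for product measurements?

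One may ask for an exact implementation, or only for a gentle instrument with nearly the same statistics on product states. They propose LOCC measurements and ε-trivial measurements as first cases. They also ask for a quantum analogue of advanced composition [DRV10].

To our knowledge, the best previous results are the following.

* For general ε-DP measurements, [AR19] gives gentleness $O(\varepsilon n)$. This is small only when the outcome is nearly independent of the input.
* For one register, Butucea, Johannes and Stein [BJS26] obtain the sharp constant $\tanh(\varepsilon/4)$ for the Lüders implementation.
* Variance bounds for Lipschitz observables on product states [DMRF23, DFMO25] can be applied to $\sqrt{E_y}$. This gives damage $O(\varepsilon\sqrt{n\|E_y\|/p_y})$, but $\|E_y\|/p_y$ can be $e^{\Omega(\varepsilon n)}$.
* Chen, O'Donnell, Pelecanos and Wright [COPW26] obtain square-root accumulation of damage for particular measurements that are functions of an averaged one-register observable $\frac1n\sum_iA_i$.

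### 1.3 New results

**Theorem 1 (privacy implies gentleness).** The Lüders implementation of every ε-DP measurement is α-gentle on product states, with
$$\alpha=\sqrt{1-e^{-n\varepsilon^2}}\le\varepsilon\sqrt n .$$

**Theorem 2 (advanced composition).** There is an absolute constant $C$ with the following property. Apply $k$ measurements in sequence to a product state $\rho$, using their Lüders implementations. Suppose the $j$-th is $\varepsilon_j$-DP, where both the measurement and $\varepsilon_j$ may depend on earlier outcomes. Then
$$\mathbb E\,\|\rho_{y_1\dots y_k}-\rho\|_{\rm tr}^2\le Cn\;\mathbb E\sum_{j=1}^k\varepsilon_j^2 .$$

Neither bound depends on the dimensions or on the number of outcomes.

For the negative results we use a weak requirement. An *$(\alpha,\eta)$-simulation* of $E$ is an instrument that, on every pure product state, has average damage at most $\alpha$ and an outcome distribution within total variation distance $\eta$ of that of $E$.

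**Theorem 3 (privacy on product states is not enough).**

(a) For every even $n\ge4$ there is a two-outcome measurement on $n$ registers of dimension $n/2$ that is $(32/n)$-DP on product states, and all of whose $(\alpha,\eta)$-simulations have $\alpha+\eta\ge1/16$.

(b) There is an absolute $c>0$ such that, for infinitely many $n$, some two-outcome measurement on $n$ qubits is $(4\log_2 n)/n$-DP on product states, and all of its $(\alpha,\eta)$-simulations have $\alpha+\eta\ge c$.

Since $\varepsilon\sqrt n\to0$ in these examples, the quoted question has a negative answer under both readings. The order $1/n$ in (a) is optimal: if $E$ is ε-DP on product states, then sampling from its outcome distribution on one fixed product state is a $(0,n\varepsilon)$-simulation.

For exact implementation, the two proposed special cases also fail.

**Theorem 4.** For each property below and infinitely many $n$, there is a measurement on $n$ qubits with that property, every implementation of which has average damage at least $1/7$ on some pure product state.

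(a) It is $3\cdot2^{-n/4}$-trivial on product states.

(b) It is LOCC and $O(\log n/n)$-DP on product states.

(c) It consists of independent single-qubit POVMs and classical post-processing, and is $O((\log n/n)^{2/3})$-DP on product states.

Part (c) shows that privacy of the overall measurement on product states is insufficient even for product measurements, if the local measurements are not projective. In that case the hypothesis of [AR19, Theorem 5(2)] should be read as privacy of the classical algorithm. Under that reading, Theorem 1 contains their result. Indeed, neighbors that differ on register $i$ give the same distribution to all the other local outcomes, so the overall measurement is ε-DP on all states.

### 1.4 The idea

Ghazi, Kamath, Kumar, Manurangsi, Meka and Zhang [GKK+23] prove that a private algorithm has nearly the same output distribution on two independent samples, at a cost of about $\varepsilon\sqrt n$ rather than $\varepsilon n$. This extends a pure-DP result of Cummings et al. [CLN+16].

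They fix an outcome and form the Doob martingale of its probability as a function of the data. After a repair step for approximate privacy, consecutive ratios lie in $e^{\pm O(\varepsilon)}$ and have conditional mean one. The logarithm therefore drifts by only $O(\varepsilon^2)$ per step.

We apply this argument to the operator $E_y$, in the positive semidefinite order. This gives Theorem 1 directly. For Theorem 2, we use it to show that the disturbance is linear in $E_y$ up to an error $O(n\varepsilon^2)$. The linear terms then cancel because $\sum_yE_y=I$.

## 2. The operator martingale

Fix $\rho=\rho_1\otimes\dots\otimes\rho_n$. Purify each $\rho_i$ to a unit vector $\psi_i$, and regard the purifying system as part of register $i$. Measurements act as the identity on the purifying systems. Put
$$\psi=\bigotimes_i\psi_i,\qquad \Psi=|\psi\rangle\langle\psi|,\qquad \langle X\rangle=\langle\psi,X\psi\rangle .$$

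Let $P_i$ project register $i$ onto $\psi_i$, and define
$$Q_i=I-P_i,\qquad P_S=\prod_{i\in S}P_i,\qquad \mathsf N=\sum_iQ_i,\qquad \Phi_iX=I_i\otimes\langle\psi_i|X|\psi_i\rangle .$$
The number operator $\mathsf N$ is the one used in [Pic11, COPW26].

The maps $\Phi_i$ are commuting, idempotent, unital and completely positive. They satisfy $P_iXP_i=P_i\,\Phi_iX$ and $\Phi_1\cdots\Phi_nX=\langle X\rangle I$.

Call a positive definite operator $G$ *ε-regular* if
$$e^{-\varepsilon}\Phi_iG\le G\le e^{\varepsilon}\Phi_iG\qquad\text{for all }i. \tag{1}$$
Regularity is preserved by positive scaling and by each $\Phi_j$.

If $E$ is ε-DP, then every nonzero $E_y$ is ε-regular. To see this, compare an arbitrary state with the neighbor obtained by replacing register $i$ with $\rho_i$. This gives (1). Iterating (1) gives $e^{-n\varepsilon}p_yI\le E_y\le e^{n\varepsilon}p_yI$, where $p_y=\langle E_y\rangle$. Hence a nonzero $E_y$ is positive definite. We discard outcomes with $E_y=0$.

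**Lemma 5.** Let $G$ be ε-regular and let $\kappa=e^\varepsilon-1$. Then:

(a) $G\ge e^{-|S|\varepsilon^2}P_SGP_S$ for every $S\subseteq[n]$.

(b) $G\le\langle G\rangle\exp(n\kappa^2/\lambda+\lambda\mathsf N)$ for every $\lambda>0$.

*Proof.* Fix $i$. The operator $B=\Phi_iG$ commutes with $P_i$. The martingale ratio $R=B^{-1/2}GB^{-1/2}$ satisfies
$$e^{-\varepsilon}I\le R\le e^\varepsilon I,\qquad P_iRP_i=P_i .$$

(a) We have $R+R^{-1}\le(2\cosh\varepsilon)I$. Hence
$$P_iR^{-1}P_i\le(2\cosh\varepsilon-1)P_i\le e^{\varepsilon^2}P_i ,$$
where the last step compares Taylor coefficients. Thus $\|R^{-1/2}P_i\|^2\le e^{\varepsilon^2}$, which is equivalent to $R\ge e^{-\varepsilon^2}P_i$.

Conjugating by $B^{1/2}$ gives $G\ge e^{-\varepsilon^2}P_iGP_i$. Conjugating this by $P_S$ gives
$$P_SGP_S\ge e^{-\varepsilon^2}P_{S\cup\{i\}}GP_{S\cup\{i\}} .$$
Now induct on $|S|$.

(b) Put $\Delta=R-I$. Then $\|\Delta\|\le\kappa$ and $\Delta=Q_i\Delta+P_i\Delta Q_i$. For every vector $x$,
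$$\langle x,\Delta x\rangle\le2\kappa\|x\|\|Q_ix\|\le\frac{\kappa^2}{\lambda}\|x\|^2+\lambda\|Q_ix\|^2 .$$
So $R\le e^{\kappa^2/\lambda+\lambda Q_i}$, and therefore $G\le e^{\kappa^2/\lambda+\lambda Q_i}\,\Phi_iG$.

Apply this along the martingale $G_0=G$, $G_i=\Phi_iG_{i-1}$ to obtain
$$G_{i-1}\le e^{\kappa^2/\lambda+\lambda Q_i}G_i .$$
Both sides act trivially on registers $1,\dots,i-1$, so we may multiply by $e^{\lambda(Q_1+\dots+Q_{i-1})}$. Chaining these inequalities and using $G_n=\langle G\rangle I$ proves (b). ∎

**Proof of Theorem 1.** Let $G$ be ε-regular with $\langle G\rangle=1$. Lemma 5(a) with $S=[n]$ gives $G\ge e^{-n\varepsilon^2}\Psi$. The square root is operator monotone, so
$$\langle\sqrt G\rangle\ge e^{-n\varepsilon^2/2},\qquad \|(\sqrt G-I)\psi\|^2=2-2\langle\sqrt G\rangle\le n\varepsilon^2. \tag{2}$$

Take $G=E_y/p_y$. The unit vector $\sqrt G\psi$ purifies $\rho_y$. Therefore
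$$\|\rho_y-\rho\|_{\rm tr}^2\le1-\langle\sqrt G\rangle^2\le1-e^{-n\varepsilon^2}.\qquad∎$$

As in [GKK+23], approximate privacy can be handled by first restoring exact ratio bounds. We use a simple repair whose cost depends on the number of outcomes. Section 5 shows that some such dependence is unavoidable.

**Corollary 6.** Let $\varepsilon,\delta>0$. Suppose $E$ has $m$ outcomes and
$$\operatorname{tr}(E_y\sigma)\le e^\varepsilon\operatorname{tr}(E_y\sigma')+\delta$$
for all $y$ and all neighbors $\sigma,\sigma'$. On every product state, the Lüders implementation has damage at most $5\varepsilon\sqrt n$ with probability at least $1-m\delta/\varepsilon$.

*Proof.* Let $s=\delta/\varepsilon$. Since $\delta+s\le e^\varepsilon s$, the operator $E_y+sI$ is ε-regular. Outcomes with $p_y<s$ have total probability at most $ms$.

Suppose $p=p_y\ge s$. For $x\ge0$ we have $\sqrt{x+s}+\sqrt{p+s}\le3(\sqrt x+\sqrt p)$, and so
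$$|\sqrt x-\sqrt p|\le3\,|\sqrt{x+s}-\sqrt{p+s}| .$$
The spectral theorem and (2), applied to $(E_y+sI)/(p+s)$, give
$$\|(\sqrt{E_y/p}-I)\psi\|\le3\sqrt{(p+s)/p}\;\varepsilon\sqrt n\le5\varepsilon\sqrt n .$$
The left side bounds the damage. ∎

## 3. Advanced composition

Theorem 1 alone does not give Theorem 2. After one measurement the state need not be a product state, and small disturbances could add coherently. We show that the *averaged* disturbance is of second order. Implied constants in this section are absolute.

**Proposition 7.** Let $E$ be ε-DP and let $\Lambda(X)=\sum_y\sqrt{E_y}X\sqrt{E_y}$. Then $\|\Lambda(\Psi)-\Psi\|_1\le Cn\varepsilon^2$.

**Proof of Theorem 2 from Proposition 7.** Let $\sigma_j$ be the pure state of all registers, including the purifying systems, after $j$ outcomes. Condition on the first $j-1$ outcomes, and let $\Lambda$ be the channel of the next measurement. This channel equals its adjoint, so
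$$\mathbb E\big[\operatorname{tr}(\Psi\sigma_j)\mid y_{<j}\big]=\operatorname{tr}\big(\Lambda(\Psi)\sigma_{j-1}\big)\ge\operatorname{tr}(\Psi\sigma_{j-1})-Cn\varepsilon_j^2 .$$
Take expectations and sum over $j$. Then use $\sigma_0=\Psi$ and $\|\rho_{y_1\dots y_k}-\rho\|_{\rm tr}^2\le1-\operatorname{tr}(\Psi\sigma_k)$. ∎

To prove the proposition, put $T=\mathsf N+I$. For $t>0$, let $S_t\subseteq[n]$ contain each index independently with probability $1-e^{-t}\le t$. Then
$$\mathbb E\,P_{S_t}=\prod_i(P_i+e^{-t}Q_i)=e^{-t\mathsf N}. \tag{3}$$

### 3.1 Lipschitz observables

For averages of a one-register observable, the next bound appears in [COPW26]. We need it for all Lipschitz observables.

**Lemma 8.** Let $D$ be Hermitian, with $|\langle D\rangle|\le b$ and $\|D-\Phi_iD\|\le b/\sqrt n$ for all $i$. Then $\|D\chi\|\le O(b)\,\|T^{1/2}\chi\|$ for every vector $\chi$.

*Proof.* Since $T\ge I$, we may subtract $\langle D\rangle I$ and assume $\langle D\rangle=0$.

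*Step 1: a bilinear bound.* Write $D=\sum_iD_i$, with martingale differences
$$D_i=\Phi_1\cdots\Phi_{i-1}(D-\Phi_iD).$$
Then $\|D_i\|\le b/\sqrt n$ and $P_iD_iP_i=0$, so $D_i=Q_iD_i+P_iD_iQ_i$. Cauchy–Schwarz gives $\sum_i\|Q_i\xi\|\le\sqrt n\,\|T^{1/2}\xi\|$. Hence, for all $\xi$ and $\chi$,
$$|\langle\xi,D\chi\rangle|\le b\big(\|T^{1/2}\xi\|\,\|\chi\|+\|\xi\|\,\|T^{1/2}\chi\|\big). \tag{4}$$

*Step 2: a commutator bound.* We have $I-P_S\le\sum_{i\in S}Q_i$ and
$$\|Q_iDP_i\|=\|Q_i(D-\Phi_iD)P_i\|\le b/\sqrt n .$$
Consequently
$$\|[D,P_S]\|=\|(I-P_S)DP_S\|\le b\sqrt{|S|/n}.$$
Averaging with (3) and using $\mathbb E|S_t|\le nt$ gives
$$\|[D,e^{-tT}]\|\le b\sqrt t\,e^{-t}. \tag{5}$$

*Step 3: localization.* We use a standard continuous partition of unity. Let $\varphi(x)=c_0(e^{-x}-e^{-2x})$, with $c_0>0$ chosen so that $\int_0^\infty\varphi(x)^2\,dx/x=1$. The constants
$$c_1=\int_0^\infty\varphi(x)^2\,dx,\qquad c_2=\int_0^\infty\varphi(x)^2x^{-2}\,dx$$
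are finite. Put $\varphi_t=\varphi(tT)$ and $d\mu=dt/t$ on $(0,\infty)$. By the spectral theorem,
$$\int\varphi_t^2\,d\mu=I,\qquad\int tT\varphi_t^2\,d\mu=c_1I,\qquad\int t^{-1}\varphi_t^2\,d\mu=c_2T. \tag{6}$$
The first identity gives
$$D=\int\varphi_tD\varphi_t\,d\mu+\int\varphi_t[\varphi_t,D]\,d\mu .$$
By (5) and $\|\varphi_t\|\le c_0$, the second integral has norm $O(b)$.

For the first integral, apply (4) to $\varphi_t\xi$ and $\varphi_t\chi$. Cauchy–Schwarz and (6) bound the two resulting terms:
$$\int\big(t^{1/2}\|T^{1/2}\varphi_t\xi\|\big)\big(t^{-1/2}\|\varphi_t\chi\|\big)\,d\mu\le\sqrt{c_1c_2}\,\|\xi\|\,\|T^{1/2}\chi\|,$$
$$\int\|\varphi_t\xi\|\,\|T^{1/2}\varphi_t\chi\|\,d\mu\le\|\xi\|\,\|T^{1/2}\chi\| .$$
Thus $|\langle\xi,D\chi\rangle|\le O(b)\,\|\xi\|\,\|T^{1/2}\chi\|$ for all $\xi$. ∎

### 3.2 Linearizing the square root

A Taylor expansion of $\sqrt G$ around $I$ is unavailable, because $\|G\|$ can be exponentially large in $\varepsilon n$. The expansion becomes valid after damping the components on which $\mathsf N$ is large.

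**Lemma 9.** Let $G$ be ε-regular with $\langle G\rangle=1$, and suppose $a=\varepsilon\sqrt n\in(0,1]$. Then
$$\Big\|(\sqrt G-I)\psi-\tfrac12e^{-a^2\mathsf N}(G-I)\psi\Big\|=O(a^2).$$

*Proof.* Lemma 5(a) says that $\|G^{-1/2}P_SG^{1/2}\|^2\le e^{|S|\varepsilon^2}$. Also $\|G^{1/2}\psi\|=1$ and $\langle\psi,P_SG\psi\rangle=1$. Expanding the square gives
$$\|G^{-1/2}(I-P_S)G\psi\|^2=\|G^{-1/2}P_SG\psi\|^2-1\le e^{|S|\varepsilon^2}-1. \tag{7}$$

Since $\mathsf N\psi=0$, we can write $(G-I)\psi=z+w$, where
$$z=e^{-a^2\mathsf N}(G-I)\psi,\qquad w=(I-e^{-a^2\mathsf N})G\psi .$$

*The vector $w$.* Use (3) with $t=a^2$, convexity, and (7). Since $e^{\varepsilon^2}-1\le2\varepsilon^2$,
$$\|G^{-1/2}w\|^2\le\mathbb E\,e^{|S_t|\varepsilon^2}-1\le(1+2a^2\varepsilon^2)^n-1\le e^{2a^4}-1=O(a^4). \tag{8}$$

*The vector $z$.* Apply Lemma 5(b) with $\lambda=2a^2$. As $\kappa\le2\varepsilon$, we get $G\le e^2e^{2a^2\mathsf N}$, so $\|e^{-a^2\mathsf N}G^{1/2}\|\le e$. By (7) with $S=\{i\}$,
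$$\|Q_iz\|=\|e^{-a^2\mathsf N}G^{1/2}\cdot G^{-1/2}Q_iG\psi\|\le e\sqrt2\,\varepsilon .$$
The vector $z$ is orthogonal to $\psi$, and $T\le2\mathsf N$ on $\psi^\perp$. Therefore
$$\|T^{1/2}z\|^2\le2\sum_i\|Q_iz\|^2=O(a^2). \tag{9}$$

*A bounded function of $G$.* Let $g(x)=1/(1+\sqrt x)$ and $D=g(G)-\frac12I$. The function $g$ is operator decreasing. With $B=\Phi_iG$, inequality (1) gives
$$g(e^\varepsilon B)\le g(G)\le g(e^{-\varepsilon}B).$$
The scalar function $u\mapsto g(e^u)$ is $\frac18$-Lipschitz, so $\|g(G)-g(B)\|\le\varepsilon/8$. Since $\Phi_i$ is a contraction that fixes $g(B)$, we obtain $\|D-\Phi_iD\|\le\varepsilon/4$.

Also $|g(x)-\frac12|\le\frac12|\sqrt x-1|$, so (2) gives $|\langle D\rangle|\le a/2$. Lemma 8 with $b=a$, together with (9), now gives $\|Dz\|=O(a^2)$.

*Conclusion.* We have
$$(\sqrt G-I)\psi=g(G)(G-I)\psi=\tfrac12z+Dz+g(G)w .$$
Since $g(x)\le x^{-1/2}$, (8) gives $\|g(G)w\|\le\|G^{-1/2}w\|=O(a^2)$. ∎

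**Proof of Proposition 7.** The claim is trivial if $a=\varepsilon\sqrt n$ is zero or exceeds one. Otherwise put
$$G_y=E_y/p_y,\qquad v_y=(\sqrt{G_y}-I)\psi,\qquad u=\sum_yp_yv_y .$$
Then
$$\Lambda(\Psi)-\Psi=|u\rangle\langle\psi|+|\psi\rangle\langle u|+\sum_yp_y|v_y\rangle\langle v_y| .$$
The last sum has trace norm at most $a^2$ by (2). Since $\sum_yp_y(G_y-I)=0$, the linear terms in Lemma 9 cancel in $u$. Hence $\|u\|=O(a^2)$. ∎

**Tightness of Theorem 2.** Let $\varepsilon\le1$ and $\tau=\tanh(\varepsilon/2)$. Randomized response, $E_y=\bigotimes_i\frac12(I+y_i\tau Z)$ for $y\in\{\pm1\}^n$, is ε-DP. Its Lüders channel multiplies the $X$ component of each qubit by $\sqrt{1-\tau^2}$. After $k$ rounds on $|+\rangle^{\otimes n}$, the expected squared damage is
$$1-\left(\frac{1+(1-\tau^2)^{k/2}}2\right)^n=\Theta\big(\min\{1,nk\varepsilon^2\}\big).$$

## 4. No gentle simulation: proof of Theorem 3

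A gentle simulation supplies a fresh outcome while preserving the input. We choose two input distributions for which this would increase distinguishability. The examples are in the spirit of quantum data hiding [DLT02].

**Lemma 10.** For $s$ in some index set, let $\rho_s$ be a mixture of pure product states, each of which has the same outcome distribution $q_s$ under $E$. If $E$ has an $(\alpha,\eta)$-simulation, there is a channel $\mathcal C$ such that, for all $s$,
$$\|\mathcal C(\rho_s)-q_s\otimes\rho_s\|_{\rm tr}\le\alpha+\eta .$$
Here $q_s$ is regarded as a diagonal state.

*Proof.* Let $\mathcal C(X)=\sum_y|y\rangle\langle y|\otimes\mathcal I_y(X)$. Let $\phi$ be a state in the $s$-th mixture, and let $q'$ be the simulation's outcome distribution on $\phi$. Then $\mathcal C(\phi)$ is within $\alpha$ of $q'\otimes\phi$, which is within $\eta$ of $q_s\otimes\phi$. Average over $\phi$. ∎

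### 4.1 Part (a)

Let $d=n/2$, and group the registers into $d$ pairs. On each pair let $\Omega$ be the projector onto $d^{-1/2}\sum_j|jj\rangle$. Define
$$E_0=\tfrac{15}{16}(I-\Omega)^{\otimes d},\qquad E_1=I-E_0 .$$

*Privacy.* On a product state of a pair,
$$\operatorname{tr}\big(\Omega(\sigma\otimes\sigma')\big)=\operatorname{tr}(\sigma^{\mathsf T}\sigma')/d\in[0,1/d].$$
Changing one register therefore changes the probability of outcome 0 by a factor of at most $d/(d-1)\le1+2/d$. The probability of outcome 1 is at least $1/16$ and changes additively by at most $1/d$. So $E$ is $(16/d)$-DP on product states.

*Two mixtures.* Independently on each pair, prepare $u\otimes\bar v$, where $u$ is a Haar-random unit vector. For $s=1$ take $v=u$. For $s=0$ take $v$ uniformly among the unit vectors orthogonal to $u$. Every such state gives $\Omega$ expectation $s/d$. Thus Lemma 10 applies, with
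$$q_0(0)=\tfrac{15}{16},\qquad q_1(0)=\tfrac{15}{16}\theta,\qquad\theta=(1-1/d)^d\in[\tfrac14,\tfrac12].$$

The average state of a pair commutes with every $U\otimes\bar U$. It is therefore an isotropic state [HH99], that is, a mixture of $\Omega$ and $\omega=(I-\Omega)/(d^2-1)$. Hence
$$\rho_0=\omega^{\otimes d},\qquad\rho_1=\big((1-\tfrac1d)\omega+\tfrac1d\Omega\big)^{\otimes d}=\theta\rho_0+(1-\theta)\rho',$$
where $\rho'$ is a state orthogonal to $\rho_0$. So $\|\rho_0-\rho_1\|_{\rm tr}=1-\theta$.

*The lower bound.* Test $q_s\otimes\rho_s$ with the projector $|0\rangle\langle0|\otimes(I-\Omega)^{\otimes d}$. It accepts with probability $\frac{15}{16}$ for $s=0$ and $\frac{15}{16}\theta^2$ for $s=1$. Channels contract trace distance, so Lemma 10 gives
$$\tfrac{15}{16}(1-\theta^2)\le1-\theta+2(\alpha+\eta).$$
Thus $2(\alpha+\eta)\ge\theta(1-\theta)-\frac1{16}\ge\frac18$. ∎

### 4.2 A qubit observable

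On a pair of qubits, let $A=X\otimes X$ and $B=Z\otimes Z$. These commute. On two pairs define the CHSH-type expression
$$h_0=\tfrac12\big(A\otimes(A+B)+B\otimes(A-B)\big).$$
On a joint eigenvector of $A$ and $B$, one of $A+B$ and $A-B$ is $\pm2$ and the other is $0$. Hence $h_0^2=I$.

A *block* consists of $4\ell$ qubits, where $\ell\ge1$. Put $\beta=2^{-\ell}$ and
$$h=h_0^{\otimes\ell}=\beta\sum_{j=1}^{4^\ell}W_j .$$
Up to signs, the $W_j$ are all the tensor products of $2\ell$ factors from $\{A,B\}$. We have $h^2=I$ and $\operatorname{tr}h=0$.

On a product state of a pair, $|\langle A\rangle|+|\langle B\rangle|\le1$, by Cauchy–Schwarz on the Bloch vectors. Multiplying over the pairs shows that, on every product state of a block,
$$\sum_j|\langle W_j\rangle|\le1,\qquad\text{and so}\qquad|\langle h\rangle|\le\beta. \tag{10}$$

### 4.3 Part (b)

Take $L=\beta^{-2}$ blocks, so $n=4\ell\,4^\ell$. Let $h^{(r)}$ denote $h$ on block $r$, and define
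$$H=\beta\sum_{r=1}^Lh^{(r)},\qquad E_\pm=\tfrac12I\pm\tfrac14\sin H .$$

*Privacy.* On a product state,
$$\langle e^{iH}\rangle=\prod_r\big(\cos\beta+i\langle h^{(r)}\rangle\sin\beta\big). \tag{11}$$
Each factor has modulus at most one. By (10), changing one qubit changes (11) by at most $2\beta^2$. Each outcome probability is at least $1/4$ and changes by at most $\beta^2/2$. So $E$ is DP on product states with parameter
$$2\beta^2=8\ell/n\le(4\log_2n)/n .$$

*Two mixtures.* Fix $s\in\{\pm1\}$. Independently in each block, choose $j$ uniformly. Then choose uniformly a product of eigenstates of the single-qubit factors of $W_j$, subject to $W_j$ having eigenvalue $s$.

By (10), every other $W_{j'}$ has expectation zero in this state, so $\langle h\rangle=s\beta$. Lemma 10 therefore applies. The average state of a block is
$$2^{-4\ell}\Big(I+s\,4^{-\ell}\sum_jW_j\Big)=2^{-4\ell}(I+s\beta h).$$

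*The lower bound.* Let $F(\sigma,\sigma')=\|\sqrt\sigma\sqrt{\sigma'}\|_1$. As $\ell\to\infty$,
$$F(\rho_+,\rho_-)=(1-\beta^2)^{L/2}\to e^{-1/2}.$$
Expression (11) tends to $e^{-1/2+is}$, so $q_s(+)\to\frac12+\frac s4e^{-1/2}\sin1$. Thus $F(q_+,q_-)$ tends to a constant $f<1$.

Fidelity is multiplicative under tensor products. The Bures distance $\sqrt{1-F}$ is a metric, contracts under channels, and is at most the square root of the trace distance. Lemma 10 now gives
$$2\sqrt{\alpha+\eta}\ge\sqrt{1-fe^{-1/2}}-\sqrt{1-e^{-1/2}}-o(1).$$
The right side tends to a positive constant. ∎

## 5. No gentle implementation: proof of Theorem 4

**Lemma 11.** For a measurement on $n$ qubits, let
$$\nu=\sum_y\big(2^{-n}\operatorname{tr}\sqrt{E_y}\big)^2 .$$
Every implementation has average damage at least $\frac23(1-\nu)$ on some pure product state.

*Proof.* Expand the Kraus operators of $\mathcal I_y$ in Pauli strings, $K_{y,j}=\sum_Wc_{y,j}(W)\,W$. Trace preservation gives $\sum_{y,j,W}|c_{y,j}(W)|^2=1$.

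Let $\phi$ be a product of independent Haar-random qubit states. Then
$$\mathbb E\big[\langle\phi,W\phi\rangle\langle\phi,W'\phi\rangle\big]=3^{-|W|}\,\mathbf 1_{W=W'},$$
where $|W|$ is the number of non-identity factors. The expected overlap of the output state with $\phi$ is therefore
$$\mathbb E\sum_{y,j}|\langle\phi,K_{y,j}\phi\rangle|^2\le\tfrac13+\tfrac23\sum_{y,j}|c_{y,j}(I)|^2 .$$

Fix $y$. Choose a unit vector $(t_j)$ so that $K=\sum_jt_jK_{y,j}$ satisfies $|\operatorname{tr}K|^2=\sum_j|\operatorname{tr}K_{y,j}|^2$. Cauchy–Schwarz gives $K^\dagger K\le E_y$. Hence
$$|\operatorname{tr}K|\le\operatorname{tr}\sqrt{K^\dagger K}\le\operatorname{tr}\sqrt{E_y}.$$
So $\sum_{y,j}|c_{y,j}(I)|^2\le\nu$. The damage is at least one minus the overlap, which proves the lemma. ∎

**Proof of Theorem 4.** Use the blocks of Section 4.2. For $\gamma\in\{1,\beta,\beta^3\}$, take $L=\gamma^{-2}$ blocks, so $n=4\ell L$. Define
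$$E_y=\bigotimes_{r=1}^L\tfrac12(I+y_r\gamma h),\qquad y\in\{\pm1\}^L .$$
By (10), this measurement is ε-DP on product states with
$$\varepsilon=\ln\frac{1+\gamma\beta}{1-\gamma\beta}\le3\gamma\beta .$$
The eigenvalues $\pm1$ of $h$ have equal multiplicity, so
$$\nu=\left(\frac{1+\sqrt{1-\gamma^2}}2\right)^L\le(1-\gamma^2/4)^L\le e^{-1/4}.$$
Lemma 11 gives average damage at least $\frac23(1-e^{-1/4})>\frac17$. It remains to identify the three cases.

(a) For $\gamma=1$ there is a single block. By (10), the measurement is $3\beta$-trivial on product states, and $\beta=2^{-n/4}$.

(b) For $\gamma=\beta$, choose a uniform $j$ in each block, measure $W_j$ qubit by qubit, and report its eigenvalue. This LOCC procedure has POVM $\frac12(I\pm\beta h)$ on each block. Here $\varepsilon\le3/L=O(\log n/n)$.

(c) For $\gamma=\beta^3$, measure each qubit with the POVM $\{\frac14(I\pm X),\frac14(I\pm Z)\}$, which picks the $X$ or $Z$ basis at random. With probability $\beta^2$, the two bases agree in every pair of a given block. They then specify a uniformly random $W_j$, whose eigenvalue we report. Otherwise we report a fair coin. The resulting POVM on the block is $\frac12(I\pm\beta^3h)$. Here $\varepsilon\le3L^{-2/3}=O((\log n/n)^{2/3})$. ∎

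**The number of outcomes in Corollary 6.** Measure a uniformly random Pauli string and report it together with the result, so $E_{W,\pm}=4^{-n}(I\pm W)/2$. Every state satisfies $\sum_W\langle W\rangle^2\le2^n$. Hence any two outcome distributions are within total variation distance $2^{-n/2}$, and the measurement is $(0,2^{-n/2})$-DP on all states in the standard sense.

However, $\nu=4^{-n}+\frac12(1-4^{-n})\le\frac58$. Every implementation therefore has average damage at least $1/4$ on some product state. Unlike the classical theorem of [GKK+23], Corollary 6 cannot be made independent of the number of outcomes.

## 6. Scope

Theorems 1 and 2 are information-theoretic, and the Lüders implementation need not be efficient. Theorem 2 bounds the second moment of the damage and does not assert that the combined measurement is private. We have not determined whether the simulation lower bound of Theorem 3 can hold for an LOCC measurement.

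## References

[AR19] S. Aaronson and G. N. Rothblum. Gentle measurement of quantum states and differential privacy. STOC 2019. arXiv:1904.08747.

[BJS26] C. Butucea, J. Johannes and H. Stein. Optimal gentle measurements of finite-dimensional quantum states. arXiv:2602.04550, 2026.

[CLN+16] R. Cummings, K. Ligett, K. Nissim, A. Roth and Z. S. Wu. Adaptive learning with robust generalization guarantees. COLT 2016.

[COPW26] S. Chen, R. O'Donnell, A. Pelecanos and J. Wright. Online shadow tomography matching the classical bounds. arXiv:2607.29686, 2026.

[DFMO25] G. De Palma, M. Fanizza, C. Mowry and R. O'Donnell. Non-iid hypothesis testing: from classical to quantum. arXiv:2510.06147, 2025.

[DLT02] D. DiVincenzo, D. Leung and B. Terhal. Quantum data hiding. IEEE Transactions on Information Theory 48, 2002.

[DMRF23] G. De Palma, M. Marvian, C. Rouzé and D. Stilck França. Limitations of variational quantum algorithms: a quantum optimal transport approach. PRX Quantum 4, 2023.

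[DRV10] C. Dwork, G. N. Rothblum and S. Vadhan. Boosting and differential privacy. FOCS 2010.

[GKK+23] B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, R. Meka and C. Zhang. User-level differential privacy with few examples per user. NeurIPS 2023.

[HH99] M. Horodecki and P. Horodecki. Reduction criterion of separability and limits for a class of distillation protocols. Physical Review A 59, 1999.

[Pic11] P. Pickl. A simple derivation of mean field limits for quantum systems. Letters in Mathematical Physics 97, 2011.
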